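\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Min}{Min}

\begin{document}

\title[Embedded Primes and the Product of the Variables]{Embedded Primes and the Product of the Variables: A Short Proof of a Theorem of H\`a and Morey}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be a square-free monomial ideal whose proper minors are normally torsion-free, and let $\beta_1$ be the matching number of its hypergraph. H\`a and Morey proved that $I^t$ has no embedded primes for $t \le \beta_1$, and that the maximal homogeneous ideal is an embedded prime of $I^{\beta_1+1}$ if $I$ lacks the packing property. We prove both statements in a few lines from the definitions, by asking which ideals contain the product of the variables. Neither exact sequences, induction nor polarization are needed. The same argument gives the second statement for every minimally non-packing ideal.
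\end{abstract}

\maketitle

\section{Introduction}

Let $R = k[x_1, \dots, x_d]$ be a polynomial ring over a field, and let $\m = (x_1, \dots, x_d)$. The supports of the minimal generators of a square-free monomial ideal $I \subseteq R$ are the edges of a simple hypergraph, or {\it clutter}, whose {\it edge ideal} is $I$. In this dictionary the height of $I$ is the covering number $\alpha_0$, and the largest number of pairwise coprime generators is the matching number $\beta_1$.

By a theorem of Brodmann \cite{Br}, the set $\Ass(R/I^t)$ is eventually independent of $t$. One would like to know whether it ever contains an embedded prime, and at which power this first happens. For graphs, embedded primes are absent exactly in the bipartite case \cite{SVV}, and otherwise they can be constructed from odd cycles \cite{CMS}. H\`a and Morey \cite{HM} treated hypergraphs, assuming that all proper minors of $I$ are normally torsion-free (the terminology is recalled in Section \ref{prelim}). Their main theorem has two parts: no embedded prime occurs for $t \le \beta_1$ \cite[Corollary 3.6]{HM}, and $\m$ occurs at $t = \beta_1+1$ when $I$ lacks the packing property \cite[Theorem 4.6]{HM}.

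In \cite{HM} the first part comes from a theorem on colon ideals, proved by induction along short exact sequences with the help of three lemmas on associated primes. Sayedsadeghi, Nasernejad and Qureshi \cite[Section 3]{SNQ} weakened the hypotheses of that theorem and kept the inductive method. The second part is proved in \cite{HM} by polarizing $I^{\beta_1+1}$, constructing a minimal vertex cover of the resulting hypergraph, and applying Faridi's correspondence between the associated primes of an ideal and of its polarization \cite{Fa}. We know of no other proof of this part in general.

In Theorem \ref{main} we obtain both parts from the monomial $X = x_1 \cdots x_d$. Deletions show that the symbolic power $I^{(t)}$ lies in $I^t + (X)$, which is just $I^t$ when $t \le \beta_1$. Contractions show that, in the non-packing case, $X$ is a nonzero element of $R/I^{\beta_1+1}$ killed by a power of each variable. This is the whole proof, and it occupies Section \ref{mainsection}. In Section \ref{colon}, which the proof does not need, we recover the results of \cite{HM} on colon ideals and unmixed ideals from the same containment.

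The ingredients have precedents. The fact that $X \in I^{\beta_1} \setminus I^{\beta_1+1}$ is used in \cite{HM}. Testing the K\"onig property on $X$ is standard; see \cite[Section 4]{DDGHN}, which also compares ordinary and symbolic powers one variable at a time, and the membership criteria in \cite{HT}. The closest relative of Lemma \ref{deletion} is the result of \cite[Section 4]{SNQ} that, under a hypothesis on the deletion of $x_i$, every socle monomial of $R/I^t$ is divisible by $x_i$. Similar divisibility arguments, and explicit witnesses for embedded primes, appear for graphs and special odd cycles in \cite{AC, CMS}. Our simplification comes from two changes. We prove divisibility for all monomials of $I^{(t)} \setminus I^t$, so that associated primes never have to be moved between $I$ and its minors. We also ask only that a power of $\m$ kill $X$, which follows at once from the K\"onig property of the contractions.

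\section{Preliminaries} \label{prelim}

This section fixes the notation and records what follows immediately from the definitions. Throughout, $I$ is a nonzero proper square-free monomial ideal of $R$, $t$ is a positive integer, and $X = x_1 \cdots x_d$.

The ideal $I$ is the intersection of its minimal primes, and each of these is generated by variables. In particular, $\m$ is minimal over $I$ only if $I = \m$.

\begin{definition}
The $t$-th {\it symbolic power} of $I$ is
$$I^{(t)} = \bigcap_{P \in \Min(R/I)} P^t.$$
\end{definition}

For $P \in \Min(R/I)$, the ideal $P^t$ is $P$-primary and $IR_P = PR_P$, so $P^t$ is the $P$-primary component of $I^t$. Hence $I^t$ has no embedded primes if and only if $I^t = I^{(t)}$. When this holds for all $t$, the ideal $I$ is called {\it normally torsion-free}. Note that $I^{(t)} \subseteq P^t$ for every prime $P \supseteq I$, since $P$ contains a minimal prime of $I$.

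For a variable $x$, the {\it deletion} $I \setminus x$ and the {\it contraction} $I/x$ are obtained by substituting $x = 0$ and $x = 1$, respectively, in the generators of $I$. We regard both as ideals of $R$, since an unused variable has no effect on the properties considered here. Thus
\begin{equation} \label{eq.minors}
I \setminus x \subseteq I \subseteq (I \setminus x) + (x) \qquad \text{and} \qquad x \cdot (I/x) \subseteq I \subseteq I/x.
\end{equation}
A {\it proper minor} of $I$ is the result of one or more such substitutions.

\begin{definition}
Let $\alpha_0(I)$ be the height of $I$, and let $\beta_1(I)$ be the largest number of pairwise coprime minimal monomial generators of $I$. We say that $I$ is {\it K\"onig} if $\alpha_0(I) = \beta_1(I)$, and that it has the {\it packing property} if, in addition, its proper minors are K\"onig. It is {\it minimally non-packing} if its proper minors are K\"onig but $I$ is not.
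\end{definition}

A product of minimal generators divides $X$ exactly when the factors are pairwise coprime. For a prime $P$ generated by variables, $X \in P^t$ exactly when there are at least $t$ of these variables. Therefore
\begin{equation} \label{eq.X}
X \in I^t \iff t \le \beta_1(I), \qquad\quad X \in I^{(t)} \iff t \le \alpha_0(I).
\end{equation}
It follows that $\beta_1(I) \le \alpha_0(I)$, and that normally torsion-free ideals are K\"onig.

A minor may be $0$ or $R$. As usual, both count as normally torsion-free and K\"onig, with $\alpha_0 = \beta_1 = 0$ and $\alpha_0 = \beta_1 = \infty$ respectively. Then (\ref{eq.X}) holds for them too.

\section{Minors and Embedded Primes} \label{mainsection}

In this section we prove the theorem of H\`a and Morey. We need one lemma.

\begin{lemma} \label{deletion}
Suppose that $(I \setminus x)^{(t)} = (I \setminus x)^t$ for every variable $x$. Then
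$$I^{(t)} \subseteq I^t + (X).$$
\end{lemma}

\begin{proof}
Let $f \in I^{(t)}$ be a monomial outside $(X)$, and choose a variable $x$ that does not divide $f$. If $Q$ is a minimal prime of $I \setminus x$, then the prime $(Q,x)$ contains $I$, so $f \in (Q,x)^t$. As $x$ does not divide $f$, this means that $f \in Q^t$. Hence $f \in (I \setminus x)^{(t)} = (I \setminus x)^t \subseteq I^t$.
\end{proof}

\begin{theorem}[H\`a--Morey] \label{main}
Suppose that all proper minors of $I$ are normally torsion-free, and put $\beta_1 = \beta_1(I)$.
\begin{enumerate}
\item For $t \le \beta_1$, the power $I^t$ has no embedded primes.
\item If $I$ lacks the packing property, then $\m$ is an embedded prime of $I^{\beta_1+1}$, and $\m$ is associated to no lower power of $I$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By (\ref{eq.X}) we have $X \in I^t$, so Lemma \ref{deletion} gives $I^{(t)} = I^t$.

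(2) The proper minors of $I$ are K\"onig, so $I$ is not. Put $t = \beta_1+1$; then $t \le \alpha_0(I)$. For each variable $x$, the ideal $I/x$ is K\"onig and contains $I$, so
$$\beta_1(I/x) = \alpha_0(I/x) \ge \alpha_0(I) \ge t.$$
Thus $X \in (I/x)^t$ by (\ref{eq.X}), and $x^tX \in I^t$ by (\ref{eq.minors}). Consequently only finitely many monomial multiples of $X$ lie outside $I^t$, and $X$ is one of them by (\ref{eq.X}). If $c$ is one of largest degree, then $(I^t : c) = \m$.

Finally, $I \ne \m$ because $\m$ is K\"onig. So $\m$ is not minimal over $I$, and (1) excludes it from the lower powers.
\end{proof}

\begin{remark}
In \cite[Corollary 3.6]{HM}, part (1) takes the form that $\m \in \Ass(R/I^t)$ forces $t \ge \beta_1+1$. This follows from (1) whenever $I \ne \m$. The ideal $I = \m$ has to be excluded from that formulation, and from \cite[Theorem 3.5]{HM}, as the case $t = 1$ shows. In \cite[Theorem 4.6]{HM} the minors in the hypothesis are understood to be proper, since otherwise $I$ would have the packing property.
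\end{remark}

The proof uses less than the theorem assumes, and we record what it gives.

\begin{corollary} \label{stronger}
The following statements hold.
\begin{enumerate}
\item If $t \le \alpha_0(I)$ and $(I \setminus x)^{(t)} = (I \setminus x)^t$ for every variable $x$, then $I^{(t)} = I^t + (X)$.
\item If $I$ is not K\"onig but $I/x$ is K\"onig for every variable $x$, then $\m$ is an embedded prime of $I^{\beta_1(I)+1}$. In particular, this holds for every minimally non-packing ideal.
\end{enumerate}
\end{corollary}

\begin{proof}
Statement (1) combines Lemma \ref{deletion} with (\ref{eq.X}). The hypotheses of (2) are the only ones used to produce the embedded prime in the proof of Theorem \ref{main}(2).
\end{proof}

To apply Theorem \ref{main} itself to an arbitrary minimally non-packing ideal, one would need to know that the packing property implies normal torsion-freeness. That implication is the Conforti--Cornu\'ejols conjecture (see \cite[Conjecture 1.6]{Co} and \cite[Section 4]{DDGHN}). Corollary \ref{stronger}(2) does not depend on it.

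\begin{example}
Let $I$ be the edge ideal of a cycle on $d = 2n+1$ vertices, so that $\beta_1 = n$ and $\alpha_0 = n+1$. Each deletion is the edge ideal of a path, and is normally torsion-free by \cite{SVV}. Each contraction is generated by two variables and the edges of a path on $2n-2$ other vertices, and is K\"onig. Corollary \ref{stronger} gives the known facts (cf. \cite{CMS, GHOS}) that $I^{(t)} = I^t$ for $t \le n$, that $I^{(n+1)} = I^{n+1} + (X)$, and that $\m \in \Ass(R/I^{n+1})$.
\end{example}

\section{Colon Ideals and Unmixed Ideals} \label{colon}

We close by deducing \cite[Theorem 3.5, Proposition 3.9 and Corollary 3.11]{HM} from Lemma \ref{deletion}. Versions of these results under other hypotheses on the deletions are given in \cite[Section 3]{SNQ}.

\begin{corollary}
Suppose that $I \ne \m$ and that every deletion $I \setminus x$ is normally torsion-free. If $M$ is a square-free monomial, then
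$$\m \in \Ass(R/I^t) \iff \m \in \Ass(R/(I^t : M)).$$
\end{corollary}

\begin{proof}
Suppose that $\m = (I^t : c)$. Each minimal prime $P$ of $I$ omits some variable $x$, and $xc \in P^t$ gives $c \in P^t$. By Lemma \ref{deletion}, $c \in I^{(t)} \subseteq I^t + (M)$. Writing $c \equiv Mc'$ modulo $I^t$, we get $\m = ((I^t : M) : c')$. Conversely, an equality of this form says that $\m = (I^t : Mc')$.
\end{proof}

\begin{corollary}
Suppose that every deletion $I \setminus x$ is normally torsion-free. If some minimal monomial generator $g$ of $I$ lies outside $P^2$ for all $P \in \Min(R/I)$, then $I$ is normally torsion-free. Such a generator exists when $I$ is K\"onig and unmixed, that is, when all its minimal primes have height $\beta_1(I)$.
\end{corollary}

\begin{proof}
Suppose that $t$ is least with $I^{(t)} \ne I^t$, so that $t \ge 2$, and take a monomial $f \in I^{(t)} \setminus I^t$. By Lemma \ref{deletion}, $f$ is divisible by $X$, and hence by $g$. Since $g$ involves exactly one variable of each minimal prime, $f/g \in I^{(t-1)} = I^{t-1}$. Then $f \in I^t$, a contradiction.

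For the last statement, choose $\beta_1(I)$ pairwise coprime minimal generators. A minimal prime contains a variable from each of them and has only $\beta_1(I)$ variables in all, so it contains exactly one from each. Any of these generators can serve as $g$.
\end{proof}

\end{document}
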